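\documentclass{elsart}
\usepackage{amsmath,amssymb,latexsym}

\begin{document}
\begin{frontmatter}

\title{A short proof that certain orthogonal matrix polynomials satisfy
odd order differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dur\'an and de la Iglesia showed that a weight matrix which does not
reduce to scalar weights can have symmetric differential operators of
odd order. Their example is the case $N=2$ of the $N\times N$ family
$$
W(t)=t^{\alpha}e^{-t}e^{At}t^{J}e^{A^*t},
$$
with $A$ nilpotent and $J$ diagonal. We obtain their third order
operators from a product of three first order operators, so that
symmetry follows from one scalar integration by parts. We also give
short proofs of their theorems on second order operators. For every
$N$, and for the parameters at which they found two such operators, we
construct $2N-2$ symmetric operators of order $2N-1$.
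\end{abstract}

\end{frontmatter}

\section{Introduction}\label{int}

Orthogonal matrix polynomials satisfying second order differential
equations have been studied intensively since the examples of
\cite{DG} and \cite{GPT}. The operators in this theory carry their
coefficients on the right:
$$
\ell=\sum_r D^rA_r(t),\qquad \ell(P)=\sum_r P^{(r)}A_r .
$$
They act on each row of $P$ separately. We therefore work with
polynomial row vectors and with the inner product
$\langle p,q\rangle=\int pWq^*dt$ of a weight matrix $W$. We write
$\ell^\dagger$ for the adjoint of $\ell$, and call $\ell$ symmetric if
$\ell^\dagger=\ell$. Products of operators are compositions, the right
factor being applied first. A scalar also stands for the corresponding
multiple of the identity.

Let $(P_n)_n$ be orthogonal polynomials for $W$. The rows of $P_n$ span
the space $\mathcal H_n$ of vectors of degree at most $n$ that are
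orthogonal to all vectors of degree less than $n$. An element of
$\mathcal H_n$ is determined by its coefficient of $t^n$. If $\ell$ is
symmetric and does not raise degrees, then
$\langle\ell p,q\rangle=\langle p,\ell q\rangle=0$ for
$p\in\mathcal H_n$ and $\deg q<n$. Hence $\ell$ preserves
$\mathcal H_n$, that is, $\ell(P_n)=\Gamma_nP_n$ for a constant matrix
$\Gamma_n$. No other general fact will be needed.

In the scalar case such an operator necessarily has even order
\cite{K}. The main result of Dur\'an and de la Iglesia \cite{DI} is
that this fails for matrices, even for weights that do not reduce to
scalar ones. Our purpose is to give a short proof of it. The weights
are, for $N\ge2$,
\begin{equation}\label{W}
W(t)=W_{\alpha,\nu_1,\ldots,\nu_{N-1}}(t)
=t^\alpha e^{-t}e^{At}t^Je^{A^*t},\qquad \alpha>-1,\quad t>0,
\end{equation}
where, in terms of the matrix units $E_{i,j}$,
$$
A=\sum_{i=1}^{N-1}\nu_iE_{i,i+1},\quad
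\nu_i\in\mathbb C\setminus\{0\},\qquad
J=\sum_{i=1}^N(N-i)E_{i,i}.
$$
Throughout we put $\kappa=(N-1)/|\nu_{N-1}|^2$. For $N=2$ and
$\nu_1=a$ the weight is
\begin{equation}\label{W2}
W_{\alpha,a}(t)=t^\alpha e^{-t}
\begin{pmatrix}t(1+|a|^2t)&at\\ \bar at&1\end{pmatrix}.
\end{equation}
According to \cite{DI}, it has two independent symmetric operators of
order three, the first being
\begin{align}
\ell_{3,1}={}&D^3\begin{pmatrix}-|a|^2t^2&at^2(1+|a|^2t)\\
 -\bar at&|a|^2t^2\end{pmatrix}\nonumber\\
&+D^2\begin{pmatrix}-t(2+|a|^2(\alpha+5))&
 at(2\alpha+4+t(1+|a|^2(\alpha+5)))\\
 -\bar a(\alpha+2)&t(2+|a|^2(\alpha+2))\end{pmatrix}\nonumber\\
&+D^1\begin{pmatrix}t-2(\alpha+2)(1+|a|^2)&
 a(\alpha+1)(\alpha+2)+at(\kappa+2+2|a|^2(\alpha+2))\\
 -1/a&2\alpha+2-t\end{pmatrix}\nonumber\\
&+D^0\begin{pmatrix}\alpha+1&a(\alpha+1)(\kappa-\alpha)\\
 1/a&-(\alpha+1)\end{pmatrix}.\label{l31}
\end{align}
We show in Theorem \ref{main} that the two operators are $S+S^\dagger$
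and $\imath(S^\dagger-S)$, where $S$ is a product of three first order
operators whose adjoints can be written down at once.

Symmetric operators of order one were already known \cite{CG}, but for
weights that reduce to scalar weights: $W(t)=Q\Lambda(t)Q^*$ with $Q$
constant and nonsingular and $\Lambda(t)$ diagonal. \emph{No weight
(\ref{W}) reduces in this way.} Indeed, if $Z=e^{At}t^Je^{A^*t}$, then
both $Z$ and $t^{N-1}Z^{-1}$ are matrix polynomials. Were
$Z=Q\Lambda Q^*$, the diagonal entries of $\Lambda$ would be polynomials
dividing $t^{N-1}$, and so $\deg Z\le N-1$. But the entry $Z_{1,1}$ has
degree $2N-2$.

In \cite{DI} the third order operators come from direct computation.
The criterion given there for their symmetry consists of four matrix
differential equations together with boundary conditions. A more
conceptual route is now available through Darboux transformations
\cite{CY}. Bono Parisi \cite[Theorems 3.1 and 4.3]{B} constructs the
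orthogonal polynomials of a class of weights containing (\ref{W2}), for
real $a$, and deduces that (\ref{W2}) is a Darboux transformation of a
direct sum of Laguerre weights. Bono Parisi and Pacharoni \cite{BP}
describe the operators of such direct sums and show how to carry them
across the transformation; adjoints are then supplied by \cite{GT}. The
idea of passing through two scalar Laguerre weights comes from these
works, and our operator $S$ is of that kind. The simplification is that
explicit adjoint pairs replace all of these steps. We need neither
formulas for the orthogonal polynomials nor an existence theorem for
adjoints, and the order three is visible from the factorization.

For arbitrary $N$ we use, and prove again, two known ingredients. One is
a pair of mutually adjoint first order operators, with their commutation
relations, studied by Gallo and Rom\'an \cite{GR}. The other is a
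Pearson equation and the second order operator it produces, due to
Koelink and Rom\'an \cite{KR} (for $N=2$ see also \cite{CMV}). We have
not found the resulting operators of order $2N-1$ in the literature.

The contents are as follows. In Section \ref{second} we prove the three
theorems of \cite{DI} on second order operators. Two of them assume the
relations
\begin{equation}\label{par}
|\nu_i|^2(\kappa+N-i-1)=i(N-i),\qquad i=1,\ldots,N-1,
\end{equation}
which are those of \cite{DI} divided by $|\nu_{N-1}|^2$. The last
relation is the definition of $\kappa$, so there is no restriction when
$N=2$.

In Section \ref{odd} we construct symmetric operators of order $2N-1$.
Their existence was conjectured in \cite{DI} for all the weights
(\ref{W}). We prove it under (\ref{par}), and make no claim about the
remaining parameters.

Finally, Section \ref{third} contains the proof of the main result, for
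all $\alpha>-1$ and $a\neq0$. It does not depend on Sections
\ref{second} and \ref{odd} and can be read first.

\section{Second order differential operators for
$W_{\alpha,\nu_1,\ldots,\nu_{N-1}}$}\label{second}

In this section the symmetry of each second order operator is read off
from a factorization. From $JA-AJ=A$ we get
\begin{equation}\label{rules}
AJ=(J-1)A,\qquad e^{At}Je^{-At}=J-tA.
\end{equation}
Differentiating the product (\ref{W}) then gives
\begin{equation}\label{tW}
(tW)'=(J+\alpha+1-t)W+tWA^*.
\end{equation}
Since $tW$ times any polynomial vanishes at $0$ and $\infty$, no
boundary terms will appear below. Put
$$
Bp=tp'+p(J+\alpha+1),\qquad Cp=p(1-A)-p'.
$$

\begin{thm}\label{first}
We have $B^\dagger=tC$. The operator
$$
\ell_{2,1}=D^2t+D^1[J+\alpha+1+t(A-1)]+D^0[(J+\alpha)A-J]
$$
equals $\alpha+1-BC$ and is symmetric with respect to $W$.
\end{thm}

\begin{pf}
By (\ref{tW}), $(p\,tWq^*)'=(Bp)Wq^*-pW(tCq)^*$, and integration gives
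$B^\dagger=tC$. Expanding $BCp$ with (\ref{rules}) gives
$BC=\alpha+1-\ell_{2,1}$. Finally,
$\langle BCp,q\rangle=\int t\,(Cp)W(Cq)^*dt$ is a Hermitian form.
\hfill$\Box$
\end{pf}

From here to the end of Section \ref{odd} we assume (\ref{par}), and we
write $c=\kappa+N-1$. The meaning of (\ref{par}) is that
$$
Y:=\sum_{i=1}^{N-1}\frac{i(N-i)}{\nu_i}E_{i+1,i}=(J+\kappa)A^*.
$$
The commutator $[A,Y]$ is diagonal, with entries
$i(N-i)-(i-1)(N-i+1)=N-2i+1$. Thus $[A,Y]=2J-N+1$ and $[A,[A,Y]]=-2A$,
whence
\begin{equation}\label{eY}
e^{At}Ye^{-At}=Y+t(2J-N+1)-t^2A.
\end{equation}

\begin{thm}\label{sec2}
Under (\ref{par}), the operator $\ell_{2,2}=D^2A_2+D^1A_1+D^0A_0$ with
\begin{align*}
A_2&=t(J-tA),\qquad A_0=\kappa[J-(J+\alpha)A],\\
A_1&=(J+\alpha+1)J+Y-t(J+(\alpha+2)A+Y^*-[A,Y])
\end{align*}
is symmetric with respect to $W$.
\end{thm}

\begin{pf}
Let $M=-\ell_{2,2}-\kappa\ell_{2,1}$. Using $Y^*=A(J+\kappa)$ and the
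value of $[A,Y]$, we find $Mp=-p''\Phi-p'\Psi$, where
\begin{align*}
\Phi&=t(J+\kappa-tA),\\
\Psi&=(J+\kappa)(J+\alpha+1)+Y-t[c-J+(J+\alpha+1)A].
\end{align*}
By (\ref{rules}), $\Phi W=t^{\alpha+1}e^{-t}e^{At}(J+\kappa)t^Je^{A^*t}$,
which is Hermitian. Since $t^{J+1}A^*=A^*t^J$, we also have
$\Phi WA^*=e^{At}Ye^{-At}W$. Hence (\ref{tW}) and (\ref{eY}) give
$$
(\Phi W)'=\big[-tA+(J+\kappa-tA)(J+\alpha+1-t)+e^{At}Ye^{-At}\big]W
=\Psi W.
$$
Therefore $\langle Mp,q\rangle=-\int(p'\Phi W)'q^*dt
=\int p'\,\Phi W(q')^*dt$ is a Hermitian form. So $M$ is symmetric, and
so is $\ell_{2,2}$. \hfill$\Box$
\end{pf}

The corresponding statement in \cite{DI} has two complements, both now
immediate. First, our integrations by parts also hold for smooth $p,q$
with compact support in $(0,\infty)$. Hence
$(A_2Wq^*)''-(A_1Wq^*)'+A_0Wq^*=W\ell_{2,2}(q)^*$, and comparing
coefficients gives
\begin{gather*}
A_2W=WA_2^*,\qquad 2(A_2W)'=A_1W+WA_1^*,\\
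(A_2W)''-(A_1W)'+A_0W=WA_0^*.
\end{gather*}
Second, for any constant skew-Hermitian $X$, the function
$R=e^{At}t^{J/2}e^{2\sqrt tX}$ satisfies $W=t^\alpha e^{-t}RR^*$ and, by
(\ref{rules}),
$$
R'=\big[\tfrac12(A+J/t)+t^{-1/2}e^{At}t^{J/2}Xt^{-J/2}e^{-At}\big]R.
$$

We next diagonalize both operators. Write $L=-\ell_{2,1}$ and
$$
\Delta_k=M-(c-k)(L-k),\qquad k=0,\ldots,N-1.
$$

\begin{thm}\label{comm}
Each $\mathcal H_n$ has a basis $p_{n,0},\ldots,p_{n,N-1}$ such that
\begin{equation}\label{eig}
Lp_{n,j}=(n+j)p_{n,j},\qquad \Delta_kp_{n,j}=(k-j)(n+c-k)p_{n,j}.
\end{equation}
In particular, $\ell_{2,1}$ and $\ell_{2,2}$ commute and
\begin{equation}\label{rel}
\prod_{i=1}^N\big((i-1)\ell_{2,1}-\ell_{2,2}+(N-i)(\kappa+i-1)\big)=0.
\end{equation}
\end{thm}

\begin{pf}
The operators $L$ and $M$ are symmetric and do not raise degrees, so
they preserve $\mathcal H_n$. They multiply the coefficient of $t^n$ on
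the right by
$$
n+J-(n+\alpha+J)A\qquad\mbox{and}\qquad n[c-J+(n+\alpha+J)A],
$$
respectively. Hence $M=n(n+c-L)$ on $\mathcal H_n$. The first matrix is
triangular, with the distinct eigenvalues $n+j$, $0\le j<N$. This gives
the basis, with $Mp_{n,j}=n(c-j)p_{n,j}$, and (\ref{eig}) follows. The
$i$-th factor in (\ref{rel}) is $\Delta_{N-i}$, so the product
annihilates every $p_{n,j}$. \hfill$\Box$
\end{pf}

\section{Odd order differential operators for
$W_{\alpha,\nu_1,\ldots,\nu_{N-1}}$}\label{odd}

The goal of this section is to turn the relation (\ref{rel}) into
operators of odd order, by inserting $B$ between one factor and the
others. For $j=1,\ldots,N-1$ define
$$
\Pi_j=\prod_{k\ne j}\Delta_k,\qquad T_j=\Delta_jB\,\Pi_j .
$$
By Theorems \ref{first} and \ref{sec2}, $T_j^\dagger=\Pi_j\,tC\Delta_j$.

\begin{thm}\label{general}
Under (\ref{par}), the $2N-2$ symmetric operators $T_j+T_j^\dagger$ and
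$\imath(T_j^\dagger-T_j)$ have the orthogonal polynomials of $W$ as
eigenfunctions. They have order exactly $2N-1$ and are linearly
independent modulo operators of lower order.
\end{thm}

\begin{pf}
Let $K=B-BC=B-L-\alpha-1$. Direct expansion gives $CB-BC=C-1$, so
$$
LK-KL=B(CB-BC)=-K.
$$
Thus $K$ lowers the eigenvalues of $L$ by one. Also, $K$ does not raise
degrees and $K^\dagger=tC-BC$ raises them by at most one. Hence
$K\mathcal H_n\subset\mathcal H_n\oplus\mathcal H_{n-1}$, where
$\mathcal H_{-1}=0$. By (\ref{eig}), $Kp_{n,j}$ is a combination of
$p_{n,j-1}$ and $p_{n-1,j}$, and so $Bp_{n,j}$ is a combination of these
two vectors and $p_{n,j}$. Now $\Pi_j$ maps $\mathcal H_n$ into
$\mathbb Cp_{n,j}$, while $\Delta_j$ annihilates $p_{n,j}$ and
$p_{n-1,j}$. It follows that $T_j\mathcal H_n\subset\mathbb Cp_{n,j-1}$.
So $T_j$ preserves each of the mutually orthogonal spaces
$\mathcal H_n$, and therefore $T_j^\dagger$ does too.

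To find the order, note that $\Delta_j\Pi_j=0$ implies
$$
T_j=\Theta_j\Pi_j,\qquad \Theta_j=\Delta_jB-B\Delta_j-\Delta_j .
$$
If $F$ is a constant matrix with $JF-FJ=dF$, the operator
$\ell p=t^mp^{(r)}F$ satisfies
\begin{equation}\label{hom}
\ell B-B\ell-\ell=(r-m+d-1)\ell .
\end{equation}
Here $d=0$ for diagonal matrices, $d=1$ for diagonal matrices times $A$,
and $d=-1$ for $Y$. With
$G_j=N-1-j-J=\mathrm{diag}(-j,1-j,\ldots,N-1-j)$ we have, omitting the
term of order zero,
\begin{align*}
\Delta_j={}&D^2[tG_j+t^2A]+D^1[G_j(J+\alpha+1)+t(J+\alpha+1+c-j)A]\\
&-D^1[Y+t(J-j)]+\cdots .
\end{align*}
The factor in (\ref{hom}) is $0$ for the terms on the first line and
$-1$ for those on the second. Hence $\Theta_j$ has order one, and by
(\ref{rules}) and (\ref{eY}) its leading coefficient is
$$
Y+t(J-j)=e^{At}(Y+tG_j)e^{-At}.
$$
The leading coefficient of $\Delta_k$ is $te^{At}G_ke^{-At}$. Moreover,
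$\prod_{k\ne j}G_k$ is a nonzero multiple of $E_{j+1,j+1}$, and
$E_{j+1,j+1}G_j=0$. So $T_j$ has order $2N-1$, and its leading
coefficient $F_j$ is a nonzero multiple of
$$
t^{N-1}e^{At}E_{j+1,j+1}Ye^{-At}
=\frac{j(N-j)}{\nu_j}\,t^{N-1}e^{At}E_{j+1,j}e^{-At}.
$$
Testing against compactly supported functions as before, we see that
$T_j^\dagger$ has the same order, with leading coefficient
$-WF_j^*W^{-1}$. This is a nonzero multiple of
$t^Ne^{At}E_{j,j+1}e^{-At}$. These $2N-2$ leading coefficients are
linearly independent, which proves the theorem. \hfill$\Box$
\end{pf}

For $N=2,3,4$ the theorem gives $2$, $4$ and $6$ operators of orders
$3$, $5$ and $7$. These are the numbers computed in the final table of
\cite{DI}.

\section{Third order differential operators associated with
$W_{\alpha,a}$}\label{third}

We now prove the main result of \cite{DI} directly. For scalar
polynomials put
$\langle f,g\rangle_\beta=\int_0^\infty f\bar g\,t^\beta e^{-t}dt$ and
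$bf=tf'+(\alpha+1)f$. The inner product of (\ref{W2}) is
\begin{equation}\label{ip}
\langle(f,g),(f_1,g_1)\rangle=\langle f,f_1\rangle_{\alpha+1}
+\langle g+atf,\,g_1+atf_1\rangle_\alpha .
\end{equation}
Consider the following first order operators between scalar and vector
polynomials (the proof will justify the daggers):
\begin{align*}
Uh&=(h,\,-a\,bh),& U^\dagger(f,g)&=f+\bar a(g+atf)',\\
Vh&=(-\bar ah',\,h+|a|^2th'),& V^\dagger(f,g)&=g+a\,bf.
\end{align*}
Define
\begin{equation}\label{S}
S=\frac1{\bar a}\,V\,b\,U^\dagger,\qquad
S^\dagger=\frac1a\,U\,(1-D)\,V^\dagger .
\end{equation}

\begin{thm}\label{main}
Let $\alpha>-1$ and $a\in\mathbb C\setminus\{0\}$. The operators
$S+S^\dagger$ and $\imath(S^\dagger-S)$ are symmetric with respect to
$W_{\alpha,a}$ and have its orthogonal polynomials as eigenfunctions.
They have order three and are linearly independent modulo operators of
lower order.
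\end{thm}

\begin{pf}
Integrating $(t^{\alpha+1}e^{-t}f\bar g)'$ over $(0,\infty)$ gives an
identity which we write in two ways:
$$
\langle bf,g\rangle_\alpha=\langle f,g-g'\rangle_{\alpha+1},\qquad
\langle tf-bf,g\rangle_\alpha=\langle f,g'\rangle_{\alpha+1}.
$$
The first says that $b$ and $1-D$ are adjoint. The second, together with
(\ref{ip}), yields for $p=(f,g)$
\begin{align*}
\langle Uh,p\rangle&=\langle h,f\rangle_{\alpha+1}
+a\langle th-bh,\,g+atf\rangle_\alpha
=\langle h,U^\dagger p\rangle_{\alpha+1},\\
\langle p,Vh\rangle&=-a\langle f,h'\rangle_{\alpha+1}
+\langle g+atf,\,h\rangle_\alpha=\langle V^\dagger p,h\rangle_\alpha .
\end{align*}
Thus $S$ and $S^\dagger$ are adjoint, which proves the symmetry. None of
the six factors in (\ref{S}) raises degrees, so the orthogonal
polynomials are eigenfunctions. Finally, the coefficients of $D^3$ in
$S$ and $S^\dagger$ are the products of the leading coefficients of the
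factors, namely
$$
t\begin{pmatrix}at\\1\end{pmatrix}
\begin{pmatrix}-\bar a&|a|^2t\end{pmatrix}
\qquad\mbox{and}\qquad
\begin{pmatrix}0&at^2\\0&0\end{pmatrix},
$$
and these are linearly independent. \hfill$\Box$
\end{pf}

We saw in the Introduction that $W_{\alpha,a}$ does not reduce to scalar
weights, so the main result is proved.

We close by checking that these are the very operators of \cite{DI}.
Here $\kappa=|a|^{-2}$. With $y=\bar a^{-1}bU^\dagger(f,g)$ and
$z=(1-D)V^\dagger(f,g)$ we have
$$
S(f,g)=(-\bar ay',\;y+|a|^2ty'),\qquad
S^\dagger(f,g)=(z/a,\;-tz'-(\alpha+1)z),
$$
where
\begin{align*}
y&=tg''+(\alpha+1)g'
 +a[t^2f''+(\kappa+\alpha+3)tf'+(\alpha+1)(\kappa+1)f],\\
y'&=tg'''+(\alpha+2)g''
 +a[t^2f'''+(\kappa+\alpha+5)tf''+(\alpha+2)(\kappa+2)f'],\\
z&=g-g'-a[tf''+(\alpha+2-t)f'-(\alpha+1)f],\\
z'&=g'-g''-a[tf'''+(\alpha+3-t)f''-(\alpha+2)f'].
\end{align*}
Adding, we get $S+S^\dagger=\ell_{3,1}$ as in (\ref{l31}). Subtracting,
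we get the operator $\ell_{3,2}=S^\dagger-S$ of \cite{DI}. The $(1,2)$
entry of its leading coefficient is $at^2(1-|a|^2t)$. This agrees with
the closed formula for $A_{3,2}$ in \cite{DI}; the displayed matrix in
the arXiv version has the sign of this entry reversed.

The eigenvalues also follow from (\ref{S}). Put $\gamma_n=1+n|a|^2$ and
$s=n+\alpha+1$. The operators $S$ and $S^\dagger$ send a coefficient
$(x_1,x_2)$ of $t^n$ to
$$
\bar a^{-1}s\gamma_n\gamma_{n+1}x_1\,(0,1)\qquad\mbox{and}\qquad
a^{-1}(x_2+asx_1)\,(1,-as),
$$
respectively. Normalize $P_n$ as in \cite{DI}, so that the rows of its
leading coefficient are $(-1)^n(1,-as)$ and $(-1)^n(0,1)$. Then
$$
(S^\dagger\pm S)(P_n)=\frac1{|a|^2}
\begin{pmatrix}0&\pm a(n+\alpha+1)\gamma_n\gamma_{n+1}\\
\bar a&0\end{pmatrix}P_n ,
$$
which are the eigenvalues given there for $\ell_{3,1}$ and $\ell_{3,2}$.

\end{document}
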